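# A short proof of the $p$-root theorem for vector invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosshans proved that, for a subgroup $H$ of $GL_n$ in characteristic $p>0$, the invariants of $d\ge n$ vectors are integral over the polarized invariants of $n$ vectors. When $H$ is reductive, or more generally a Grosshans subgroup, he showed that every invariant has a $p$-power which lies in the polarized algebra. We deduce both theorems, for arbitrary $H$, from one polynomial identity in which no group appears. The exponent obtained does not depend on $H$. The proof uses only basic commutative algebra and the fact that Grassmannians are projective.

## §1. Introduction

Over a field of characteristic $0$, polarizing the invariants of $n$ vectors under a subgroup of $GL_n$ gives generators for the invariants of any larger number of vectors [W; p.44]. In characteristic $p$ this can fail. It remains true in suitably large characteristic for finite groups [K] and for many reductive groups [DM], and it always holds for separating invariants [DKW]. Grosshans [G1] showed that it also survives up to $p$-th roots. Our aim is a short and self-contained proof of his theorem. We keep most of his symbols.

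**Notation.**

$k$: the ground field, algebraically closed, with char $k=p\ge 0$. When $p>0$, the letter $q$ always stands for a power of $p$.

$M_{n,d}$: the space of $n\times d$ matrices over $k$, with $1\le n\le d$.

$H$: any subgroup of $GL_n$.

$Z$: an affine variety, possibly a point, on which $H$ acts by automorphisms.

$S={}^Hk[M_{n,d}\times Z]$: the regular functions $F$ with $F(hx;hz)=F(x;z)$ for all $h\in H$.

$a*F$: the function $F(xa;z)$, where $a\in M_{d,d}$ may be singular.

$jf$: the function on $M_{n,d}\times Z$ obtained from $f\in k[M_{n,n}\times Z]$ by ignoring the last $d-n$ columns.

$R=GL_d*j({}^Hk[M_{n,n}\times Z])$: the polarized algebra, that is, the subalgebra of $S$ generated by the $g*jf$ with $g\in GL_d$ and $f\in{}^Hk[M_{n,n}\times Z]$.

**Definition.** For $p>0$, the algebra $S$ is *contained in the $p$-root closure of $R$* if each $F\in S$ has a power $F^q$ in $R$. For $p=0$, the phrase means that $S=R$.

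Grosshans proves that $S$ is always integral over $R$ [G1; Theorem 3]. He then shows that $S$ is contained in the $p$-root closure of $R$ when $H$ is reductive, and also when $H$ is a Grosshans subgroup and $Z$ is a point [G1; Theorems 8 and 10]. His argument starts from the integrality theorem of [G2], which depends on geometric reductivity, as does its later proof in [vdK2]. It goes on to use finite generation of invariants, surjectivity of the quotient map, a lemma of van der Kallen on bijective morphisms, and the transfer principle. As we recall it, the journal version [G3] states the $p$-root theorem for every $H$. We have not been able to consult that version and claim no novelty for this generality. Our comparisons are with [G1].

The idea here is to fix $F$ and $x$ and regard $F(xa)$ as a polynomial in the matrix $a$. All such polynomials of bounded degree lie in one closed cone, which has nothing to do with $H$. On that cone, a polynomial is determined by its values at matrices of rank at most $n$. It follows that a power $F(x)^q$ is a polynomial in these values, and when $F$ is invariant they are polarized invariants. Of the tools listed above, only a case of van der Kallen's lemma is needed, and we prove it.

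That case is the subject of §2. The identity for $F(x)^q$ is established in §3. In §4 we apply it to show that $S$ is contained in the $p$-root closure of $R$ for all $H$ and $Z$, so that integrality becomes a consequence. Two examples are given in §5.

## §2. Cones and $p$-th roots

Besides the Nullstellensatz, we use two textbook facts. A finitely generated module over a Noetherian ring $C$ has a finite filtration with quotients of the form $C/\mathfrak p$, $\mathfrak p$ prime [M; Theorem 6.4]. In an integral extension of rings, some prime lies over any given prime [M; Theorem 9.3].

**Lemma 1.** Suppose that $p>0$. Let $X$ be a closed cone in a finite-dimensional vector space. Let $C$ be a subalgebra of $A=k[X]$ generated by linear forms which separate the points of $X$. Then every $f\in A$ has a power $f^q$ in $C$.

**Proof.** Finitely many of the given forms span the rest, so $C$ is finitely generated. Their only common zero on $X$ is the origin, so the ideal they generate in $A$ has finite codimension. By induction on degree, homogeneous elements which span $A$ modulo this ideal generate $A$ as a $C$-module. Thus $A$ is finite over $C$, and there are $C$-submodules
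$$C=A_0\subset A_1\subset\dots\subset A_r=A,\qquad A_i/A_{i-1}\cong C/\mathfrak p_i ,$$
with each $\mathfrak p_i$ prime. We show that if $B=C[f]$ lies in $A_i$ with $i>0$, then $C[f^q]$ lies in $A_{i-1}$ for some $q$. Applying this $r$ times proves the lemma.

By lying over, each $k$-algebra homomorphism $B\to k$ is evaluation at a point of $X$, so it is determined by its restriction to $C$. Hence every $k$-algebra homomorphism $B\otimes_CB\to k$ kills $f\otimes1-1\otimes f$. By the Nullstellensatz this element is nilpotent, so $f^q\otimes 1=1\otimes f^q$ for some $q$. Therefore
$$b\otimes1=1\otimes b\quad\text{in }B\otimes_CB\qquad\text{for all }b\in C[f^q].$$

Let $\lambda:B\to A_i/A_{i-1}\cong C/\mathfrak p_i$ be the natural $C$-linear map. Note that $\lambda(1)=0$. Choose a prime $\mathfrak P$ of $B$ over $\mathfrak p_i$, so that $C/\mathfrak p_i\subset B/\mathfrak P$. Apply the map $B\otimes_CB\to B/\mathfrak P$, $b\otimes b'\mapsto\lambda(b)\overline{b'}$, to the last equation. We get $\lambda(b)=\lambda(1)\overline b=0$, that is, $b\in A_{i-1}$. □

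**Note 1.** The statement of Lemma 1 is known. Finiteness is Hilbert's criterion [H; §4], and the rest is a case of [vdK1; Sublemma A.5.1], whose corrected proof is an induction on Krull dimension. The filtration argument above adapts a standard proof that a finite epimorphism of rings is surjective [St; Tag 04VT].

## §3. Substitutions of low rank

Fix $m\geq 0$, and let $P$ be the vector space of polynomials of degree at most $m$ on $M_{d,d}$. For a subspace $K\subset k^d$ of dimension $d-n$, put
$$P_K=\{\varphi\in P:\ \varphi(a+b)=\varphi(a)\text{ for all }a,b\in M_{d,d}\text{ such that the columns of }b\text{ lie in }K\}.$$
Let $X$ be the union of all the $P_K$.

**Lemma 2.** (a) $X$ is a closed cone in $P$.

(b) Two elements of $X$ which agree on all matrices of rank at most $n$ are equal.

**Proof.** (a) Each $P_K$ is a linear subspace, so $X$ is a cone. Let $\mathrm{Gr}$ be the Grassmannian of the subspaces $K$. On a standard chart of $\mathrm{Gr}$, the space $K$ is spanned by the columns of a $d\times(d-n)$ matrix $c(K)$ which depends regularly on $K$. There the condition $\varphi\in P_K$ is given by the equations $\varphi(a+c(K)t)=\varphi(a)$, for $a\in M_{d,d}$ and $t\in M_{d-n,d}$. So the pairs $(\varphi,K)$ with $\varphi\in P_K$ form a closed subset of $P\times\mathrm{Gr}$. Its image $X$ in $P$ is closed because $\mathrm{Gr}$ is projective.

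(b) Let $\varphi\in P_K$ and $\psi\in P_L$ agree in rank at most $n$. Choose a basis of $k^d$ which contains both a basis of $K$ and a basis of $L$. Let $e$ and $e'$ be the projections with kernels $K$ and $L$ which are diagonal in this basis. They commute and have rank $n$. For every $a$, the columns of $ea-a$ lie in $K$, so $\varphi(a)=\varphi(ea)$. Likewise $\psi(a)=\psi(e'a)$. Hence
$$\varphi(a)=\varphi(ea)=\psi(ea)=\psi(e'ea)=\varphi(ee'a)=\varphi(e'a)=\psi(e'a)=\psi(a).\qquad\square$$

**Theorem 3.** Suppose that $p>0$, and fix $n$, $d$ and $m$. There are a power $q$ of $p$, matrices $a_1,\dots,a_N\in M_{d,d}$ of rank at most $n$, and a polynomial $Q$ over $k$ such that
$$F(x)^q=Q\big(F(xa_1),\dots,F(xa_N)\big)\tag{$*$}$$
for every $F\in k[M_{n,d}]$ of degree at most $m$ and every $x\in M_{n,d}$.

**Proof.** By Lemma 2, the linear forms $\varphi\mapsto\varphi(a)$ with $\operatorname{rank}a\le n$ separate the points of the closed cone $X$. Apply Lemma 1 to the function $\varphi\mapsto\varphi(I)$, where $I$ is the identity matrix. This gives $q$, $Q$ and the $a_i$ with
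$$\varphi(I)^q=Q(\varphi(a_1),\dots,\varphi(a_N))\qquad\text{for all }\varphi\in X.$$
Given $F$ and $x$, take $\varphi(a)=F(xa)$. The kernel of $x:k^d\to k^n$ contains a subspace $K$ of dimension $d-n$, and then $\varphi\in P_K\subset X$. □

**Note 2.** Part (a) of Lemma 2 is the usual argument that a subspace variety is closed. Part (b) is the counterpart of the separation theorem of [DKW] and of [G1; Theorem 7]. To our recollection, the device of projections adapted to two kernels is already in [DKW]. Those theorems separate points of $M_{n,d}\times Z$, whereas Lemma 1 needs all points of the spectrum to be separated. In [G1] this gap is closed by the surjectivity of the quotient map, which is why $H$ must be reductive there. Passing to $X$ removes the difficulty, since every point of $X$ comes with a subspace $K$.

## §4. Vector invariants

**Theorem 4.** For every $H$ and $Z$, the algebra $S={}^Hk[M_{n,d}\times Z]$ is contained in the $p$-root closure of $R=GL_d*j({}^Hk[M_{n,n}\times Z])$. In particular, $S$ is integral over $R$. If $p>0$, then one exponent $q$, depending only on $k$, $n$, $d$ and $m$, serves for all $H$, all $Z$ and all invariants of degree at most $m$ in $x$.

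**Proof.** We first check that $a*F\in R$ whenever $F\in S$ and $\operatorname{rank}a\le n$. Let $e_0=\operatorname{diag}(1,\dots,1,0,\dots,0)$ have rank $n$, and write $a=ge_0b$ with $g\in GL_d$ and $b\in M_{d,d}$. For $y\in M_{n,n}$, put $f(y;z)=F((y,0)b;z)$. Since $H$ multiplies on the left, $f$ is $H$-invariant. Moreover $a*F=g*jf$, which lies in $R$.

Let $p>0$, and let $F\in S$ have degree at most $m$ in $x$. Apply $(*)$ to $F(\,\cdot\,;z)$ for each $z\in Z$. As $q$, $Q$ and the $a_i$ do not depend on $z$, we obtain
$$F^q=Q(a_1*F,\dots,a_N*F)\in R.$$

The case $p=0$ is Weyl's theorem, and we recall the usual argument (compare [G1; Lemma 2]). The rational $GL_d$-module $S$ is completely reducible. So it is spanned by the translates of its elements $F$ which are fixed by the upper unitriangular group $U$. If the first $n$ columns of $x$ are independent, column operations give $xu=xe_0$ for some $u\in U$, and so $F(x;z)=F(xe_0;z)$. Such $x$ are dense, so $F=e_0*F\in R$. Since $R$ is $GL_d$-stable, $S=R$. □

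Theorem 4 contains Theorems 3 and 8 of [G1], together with the first statements of Corollary 9 and Theorem 10 there. The remaining statements concern subgroups of $SL_n$. They follow from Cramer's rule, as in [G1; Theorem 4].

**Corollary 5.** If $H\subset SL_n$ and $Z$ is a point, then $S$ is both the integral closure and the $p$-root closure of $R$ in the quotient field of $R$.

**Proof.** Let $F\in S$. For $y\in M_{n,n}$ and $t\in M_{n,d-n}$, expand $F(y,yt)=\sum_\alpha f_\alpha(y)t^\alpha$ in monomials in the entries of $t$. Each $f_\alpha$ is $H$-invariant. A general $x$ has the form $(y,yt)$, and by Cramer's rule the entries of $t$ are, up to sign, quotients of $n\times n$ minors of $x$. These minors lie in $R$, because they are translates of the invariant $j(\det)$ by permutation matrices. Hence $S$ lies in the quotient field of $R$.

Conversely, an element of that field which is integral over $R$ is $H$-invariant, and it is a polynomial because $k[M_{n,d}]$ is integrally closed. So it belongs to $S$. Theorem 4 now gives both assertions. □

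## §5. Examples

### A. An explicit identity

Let $p=2$, $n=1$ and $d=2$, and let $F(x_1,x_2)$ be a quadratic form. Put $\beta(s)=F(s,s)+F(s,0)+F(0,s)$. This is $s^2$ times the coefficient of $x_1x_2$ in $F$. Therefore
$$F(x_1,x_2)^2=F(x_1,0)^2+F(0,x_2)^2+\beta(x_1)\beta(x_2).$$
Every value of $F$ on the right has the form $F(xa)$ with $a$ of rank $1$. This is an identity of type $(*)$ for quadratic forms.

### B. Growth of the exponent

The exponent in Theorem 3 must be allowed to depend on $m$. Let $n=1$, $d=2$, $m=p^r$ and $F=x_1^{m-1}x_2$. If $\operatorname{rank}a\le1$, then $F(xa)$ is a scalar multiple of the $m$-th power of a linear form, so it lies in $k[x_1^m,x_2^m]$. This algebra contains $F^q$ only when $q\ge m$.
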